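\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\f{\varphi}
\newcommand\fb{\bar\varphi}
\newcommand\e{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\ov{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Rea}{Re}
\allowdisplaybreaks

\title{Balanced Hermitian threefolds with reduced Bismut holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

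\begin{document}

\begin{abstract}
We classify the compact balanced Hermitian threefolds whose Bismut connection has reducible holonomy. Such a manifold either carries a totally geodesic Riemannian foliation satisfying an abelian condition, or is the twistor space of an anti-self-dual four-manifold of constant positive scalar curvature. We also classify those whose restricted holonomy is a proper subgroup of $SU(3)$. The group is then trivial, $U(1)$, $SU(2)$ or $SO(3)$, and we describe the manifolds in each case. We assume neither homogeneity nor any further condition on the torsion.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian structure $(J,F)$ with metric $g$ on a manifold $M$ of complex dimension $n$ is preserved by exactly one connection $\nabla$ whose torsion is a $3$-form, the \emph{Bismut connection} \cite{Bis}. The structure is \emph{balanced} if $dF^{n-1}=0$ \cite{M}. Compact balanced threefolds whose restricted holonomy group $\Hol^0(\nabla)$ lies in $SU(3)$ are the backgrounds with constant dilaton in the Strominger system \cite{Str}. For the Levi-Civita connection, the theorems of de Rham and Berger explain all reductions of the holonomy. Neither theorem holds for $\nabla$, and it is a basic problem to decide when its holonomy is smaller than $U(n)$ or $SU(n)$.

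For invariant structures a good deal is known. On nilmanifolds, $\Hol^0(\nabla)\subseteq SU(n)$ is equivalent to the balanced condition \cite{FPS}. Ugarte and Villacampa \cite{UV} showed that for $n=3$ the inclusion is then proper exactly when $J$ is \emph{abelian}, that is, $[JX,JY]=[X,Y]$. Andrada and Villacampa \cite{AV} obtained reductions to $SU(n-k)$ for abelian balanced structures on unimodular Lie algebras with $2k$-dimensional center. The group $SO(3)$ occurs on quotients of $SL(2,\C)$ \cite{OUV}.

The results closest to ours assume instead that the torsion is parallel. Belgun and Moroianu \cite{BM} characterized twistor spaces among nearly K\"ahler six-manifolds by a reduction of the holonomy. Alexandrov, Friedrich and Schoemann \cite{AFS} found twistor spaces of Einstein four-manifolds and $SL(2,\C)$ among balanced threefolds with parallel torsion, and Zhao and Zheng \cite{ZZ} studied this class systematically. Ni \cite{Ni} listed the irreducible holonomy groups for parallel torsion. Submersion theorems are known for parallel torsion \cite{CMS} and for closed torsion \cite{St}, and the flat case is settled in \cite{WYZ}.

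Our purpose is to treat arbitrary compact balanced threefolds. We prove two classification theorems.

\begin{itemize}
\item \emph{The holonomy of $\nabla$ is reducible if and only if $M$ carries a foliation of abelian type, or is the twistor space of a compact anti-self-dual four-manifold of constant positive scalar curvature, with fibres of Gauss curvature $\scal/6$} (Theorem~\ref{main1}).
\item \emph{If $\Hol^0(\nabla)$ is a proper subgroup of $SU(3)$, then it is trivial, $U(1)$, $SU(2)$ or $SO(3)$. In the first three cases $M$ is locally a Goldstein--Prokushkin fibration over a Ricci-flat K\"ahler surface. In the last one it is covered by $SL(2,\C)$} (Theorem~\ref{main2}).
\end{itemize}

A foliation of abelian type is locally a bundle of Hermitian manifolds with a connection whose horizontal vectors satisfy $[JX,JY]=[X,Y]$ modulo horizontal terms. So the mechanism found in \cite{UV,AV} accounts for every reducible case except twistor spaces. The second theorem shows that $U(2)$ and the maximal torus of $SU(3)$ never occur, and that the holonomy is all of $SU(3)$ when the Euler characteristic is not zero.

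Apart from $U(3)$ and $SU(3)$, the only irreducible connected subgroups of $U(3)$ are $SO(3)$ and $SO(3)\cdot U(1)$. We do not classify the manifolds with the latter holonomy group, although we give non-K\"ahler examples.

Section 2 derives the structure equations of a $\nabla$-parallel splitting. Section 3 proves the first theorem; there the Bianchi identities leave two further cases, which we exclude by global arguments. Section 4 proves the second theorem, and Section 5 contains examples.

\section{Parallel splittings on balanced threefolds}

Throughout, $M$ is a connected complex threefold and $F(X,Y)=g(X,JY)$. We omit wedge signs and sum over repeated indices. Let $\{e_A\}$ be a local frame of $T^{1,0}M$ with $g(e_A,\bar e_B)=\delta_{AB}$, and let $\{\f^A\}$ be its dual. If the Chern connection has matrix $\theta_c$ and torsion $\frac12T^C_{AB}\f^A\f^B$, then the matrix $\theta$ of $\nabla$ satisfies
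\begin{gather}
\theta^C_B=(\theta_c)^C_B-T^C_{AB}\f^A+\ov{T^B_{AC}}\,\fb^A,\label{theta}\\
d\f^C+\theta^C_B\f^B=-\tfrac12T^C_{AB}\f^A\f^B+\ov{T^B_{AC}}\,\fb^A\f^B.\label{str}
\end{gather}
Conversely, a unitary connection satisfying \eqref{str} for some $T$ has skew-symmetric torsion, so it is $\nabla$. The structure is balanced if and only if $T^B_{AB}=0$, and then $\tr\theta=\tr\theta_c$. \emph{From now on $F$ is balanced.}

Let $T^{1,0}M=W\oplus L$ be an orthogonal splitting with $L$ spanned by $e_3$. Lower case indices take the values $1,2$, and $\e_{ij}$ is skew-symmetric with $\e_{12}=1$. Put
\[
a=T^3_{12},\qquad c_i=T^3_{i3},\qquad \xi^i=\bar c_i,\qquad b^i_j=\ov{T^j_{3i}} .
\]
Thus $a$, $\xi$ and $b$ are sections of $\Lambda^2W^*\otimes L$, $W$ and $\operatorname{End}W\otimes L$. The balanced condition says that $\tr b=0$ and $T^k_{ij}=c_j\delta^k_i-c_i\delta^k_j$. We write
\[
c=c_i\f^i,\quad \hat b=b^i_j\f^j\fb^i,\quad v=\f^3\fb^3,\quad \rho=|a|^2,\quad s=|\xi|^2 .
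\]
Let $D$ be the projection of the Chern connection to the two summands, with matrices $\vt$ on $W$ and $\alpha$ on $L$. By \eqref{theta},
\begin{equation}\label{t21}
\theta^2_1=\vt^2_1-c_1\f^2+\xi^2\fb^1-\ov{b^1_2}\,\f^3+b^2_1\fb^3 .
\end{equation}

\begin{lemma}\label{split}
If the splitting is $\nabla$-parallel, then
\begin{equation}\label{S}
\begin{aligned}
D\f^3&:=d\f^3+\alpha\f^3=-a\f^1\f^2+\hat b,\\
D\f^k&:=d\f^k+\vt^k_j\f^j=-c\,\f^k+\xi^kv+\bar a\,\e_{ik}\fb^i\f^3 .
\end{aligned}
\end{equation}
Conversely, if on a Hermitian threefold some unitary connection preserving $W$ and $L$ satisfies \eqref{S} with $\tr b=0$, then the metric is balanced and the splitting is $\nabla$-parallel.
\end{lemma}

\begin{proof}
Insert $\theta^3_j=\theta^k_3=0$ and the diagonal blocks of \eqref{theta} into \eqref{str}. For the converse, define $T$ and a block diagonal $\theta$ by the same formulas and read the computation backwards.
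\end{proof}

\begin{definition}
Let $\mathcal V$ be the tangent bundle of a foliation of $M$ by complex curves or surfaces, and let $\mathcal H=\mathcal V^\perp$. The foliation is \emph{of abelian type} if, for all sections $V$ of $\mathcal V$ and $X,Y$ of $\mathcal H$,
\begin{itemize}
\item[(i)] $\mathcal L_Vg$ and $\mathcal L_VF$ vanish on $\mathcal H\times\mathcal H$;
\item[(ii)] $\mathcal L_Xg$ and $\mathcal L_XF$ vanish on $\mathcal V\times\mathcal V$;
\item[(iii)] $[JX,JY]-[X,Y]\in\mathcal H$.
\end{itemize}
\end{definition}

So $M$ is locally a holomorphic Riemannian submersion with totally geodesic fibres, horizontal transport is by holomorphic isometries, and the curvature of $\mathcal H$ has type $(1,1)$.

\begin{lemma}\label{abelian}
Foliations of abelian type by curves correspond to $\nabla$-parallel splittings with $a=\xi=0$, the leaves being tangent to $L$. Those by surfaces correspond to $\nabla$-parallel splittings with $a=b=0$, the leaves being tangent to $W$.
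\end{lemma}

\begin{proof}
The torsion of $\nabla$ is $-dF(J\cdot,J\cdot,J\cdot)$. For any orthogonal $J$-invariant splitting $\mathcal V\oplus\mathcal H$, the formulas of Koszul and Cartan give
\[
2g(\nabla_XY,V)=-(\mathcal L_Vg)(X,Y)-(\mathcal L_{JV}F)(JX,JY)+g([X,Y]-[JX,JY],V),
\]
and the same with $\mathcal V$ and $\mathcal H$ exchanged. Separating symmetric and skew-symmetric parts, we see that $\mathcal V$ is tangent to a foliation of abelian type if and only if it is parallel, integrable and satisfies (iii). Now read the brackets from \eqref{S}.
\end{proof}

\begin{remark}\label{describe}
By \eqref{S}, a foliation of abelian type by curves is transversally K\"ahler and its curvature $\hat b$ is primitive. For a foliation by surfaces the leaves have Lee form $-(c+\bar c)$, and the curvature $[e_3,\bar e_3]^{\mathcal V}=\bar\xi-\xi$ is, up to a constant, their anti-Lee field.
\end{remark}

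In the rest of this section the splitting is $\nabla$-parallel. Commas denote derivatives with respect to $D$, whose curvatures are $K=d\alpha$ and $R=d\vt+\vt\vt$. We put
\[
N^k_j=\xi^k_{,j},\qquad Q^k_j=N^k_j+\xi^kc_j-s\delta^k_j,\qquad \Gamma=b_{,3}.
\]

\begin{lemma}\label{bianchi}
The matrices $N$, $Q$ and $\Gamma$ are Hermitian, and
\begin{gather}
a_{,3}=a_{,\bar3}=0,\qquad a_{,j}=2ac_j,\label{Ba}\\
\xi_{,\bar i}=0,\qquad \xi_{,\bar3}=-b\xi,\qquad
\xi^i_{,3}=-(b^*\xi)^i-2\e_{ij}\bigl(\ov{a_{,\bar j}}+\bar ac_j\bigr),\label{Bx}\\
b_{,\bar3}=0,\qquad \e_{mi}\bigl(b^i_{j,\bar m}-\xi^mb^i_j\bigr)=0,\qquad
\e_{mj}\bigl(b^i_{j,m}-c_mb^i_j\bigr)=a_{,\bar i}.\label{Bb}
\end{gather}
Moreover, there is a real function $\kappa$ such that
\begin{gather}
K=\kappa v+(\rho\delta^i_j+\Gamma^i_j)\f^j\fb^i+\fb^3\omega-\f^3\bar\omega,\label{K}\\
R^k_j=(Q^k_j+\rho\delta^k_j)v+R^k_{j\bar i}\f^3\fb^i-\xi^kb^i_j\fb^3\fb^i+\bar ab^k_j\fb^1\fb^2+\cdots,\label{R}
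\end{gather}
where
\begin{align*}
\omega&=(b\xi)^i\fb^i+(c_ib^i_j+a\e_{jk}\xi^k)\f^j,\\
R^k_{j\bar i}&=\bar a\e_{im}c_m\delta^k_j-\bigl(\bar ac_j+\ov{a_{,\bar j}}\bigr)\e_{ik}-\xi^k(b^*)^i_j .
\end{align*}
The dots stand for multiples of the forms $\f^m\fb^i$ and for the terms forced by $R^*=-R$.
\end{lemma}

\begin{proof}
Differentiating \eqref{S} gives
\begin{align*}
K\f^3={}&-Da\,\f^1\f^2+\rho\,\f^i\fb^i\f^3+Db^i_j\,\f^j\fb^i-(c+\bar c)\hat b+v\,\omega,\\
R^k_j\f^j={}&-dc\,\f^k+c\,D\f^k+D\xi^k\,v+\xi^k\,dv\\
&+\e_{ik}\bigl(D\bar a\,\fb^i\f^3+\bar a\,D\fb^i\,\f^3-\bar a\,\fb^iD\f^3\bigr),
\end{align*}
where $dc=Dc_j\,\f^j+sv+\bar a\e_{ij}c_j\fb^i\f^3$ and $dv=D\f^3\,\fb^3-\f^3D\fb^3$.

Reducing the first equation modulo $\f^3$ gives $a_{,\bar3}=0$ and \eqref{Bb}. What remains determines $K$ modulo $\f^3$. Since $K$ is imaginary, it follows that $a_{,3}=0$, that $\Gamma$ is Hermitian, and that \eqref{K} holds.

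Reducing the second equation modulo $\f^1,\f^2$ gives $\xi_{,\bar i}=0$ and $a_{,j}=2ac_j$. Its components along $v\f^j$, $\f^3\fb^i\f^j$, $\fb^3\fb^i\f^j$ and $\fb^1\fb^2\f^j$ give the four terms displayed in \eqref{R}. As $R^*=-R$, the matrices $Q$ and $N$ are Hermitian, and the components of $R$ along $\f^3\f^i$ and $\fb^3\f^i$ are known. Inserting them into the components of the equation along $\f^3\f^1\f^2$ and $\fb^3\f^1\f^2$ gives the formulas for $\xi_{,\bar3}$ and $\xi_{,3}$.
\end{proof}

The components of the Ricci identity $D^2\xi=R\xi$ along $v$ and $\fb^3\fb^i$ now read
\begin{equation}\label{ricci}
\xi_{,\bar33}-\xi_{,3\bar3}=\rho\,\xi,\qquad b_{,\bar i}\,\xi=-(b\xi)^i\xi .
\end{equation}
The Chern divergence of a section $Y$ of $W$ is $\dv Y=Y^k_{,k}-c(Y)$. Its integral over a compact $M$ vanishes because $F$ is balanced.

\begin{lemma}\label{div}
If $a\equiv0$, then $\dv\xi=\tr Q$ and
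\[
\dv(s\xi)=s\tr Q+c(Q\xi),\qquad
\dv\bigl(Q\xi-(\tr Q)\xi\bigr)=s\tr Q-c(Q\xi)-2\det Q .
\]
\end{lemma}

\begin{proof}
The first two formulas follow from $Q\xi=N\xi$ and $s_{,j}=c_kN^k_j$. The component of $D^2\xi=R\xi$ along $\f^1\f^2$ is $N^k_{j,i}-N^k_{i,j}=c_iN^k_j-c_jN^k_i$. Contracting $k$ with $j$ gives $\dv(N\xi)=\xi(\tr N)-s\tr N+\tr N^2$. Subtract $\dv((\tr N-s)\xi)=\xi(\tr N)-c(N\xi)+(\tr N-s)^2$.
\end{proof}

We shall also need a continuation principle.

\begin{lemma}\label{thin}
Let $\sigma\not\equiv0$ be a section of a complex vector bundle over $M$, annihilated by the $(0,1)$-part of some connection. Then $U=\{\sigma\ne0\}$ is dense and connected. Every $\nabla$-parallel tensor field on $U$, possibly defined only up to sign, extends to one of the same kind on $M$.
\end{lemma}

\begin{proof}
Over a complex curve every connection defines a holomorphic structure. So on each complex line in a coordinate ball, $\sigma$ vanishes identically or has isolated zeros. This gives density and connectedness. To extend a parallel tensor to a ball, transport it along the straight rays from a point of $U$. The result is smooth, and it agrees with the given tensor, up to sign, on the dense union of the rays contained in $U$.
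\end{proof}

By \eqref{Ba} and \eqref{Bx}, the lemma applies to $\bar a$ and to $\xi$.

\section{Reducible holonomy of the Bismut connection}

We fix a $\nabla$-parallel splitting $W\oplus L$ and distinguish three cases.

\subsection{Twistor spaces}

\begin{proposition}\label{twistor}
If $M$ is compact, $a\not\equiv0$ and $\xi\equiv0$, then $M$ is the twistor space of a compact anti-self-dual four-manifold of constant positive scalar curvature. The projection is a Riemannian submersion with the usual horizontal distribution, and the fibres have Gauss curvature $\scal/6$. Conversely, every such twistor space is balanced and its vertical distribution is $\nabla$-parallel.
\end{proposition}

\begin{proof}
By \eqref{Ba} and \eqref{Bx} we have $Da=0$. Hence $K=\tr R$, and so $\kappa=2\rho$ is a positive constant. We use only frames in which $a>0$; then $\alpha=\tr\vt$. The second equation in \eqref{S} becomes
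\[
d\f^k=-\vt^k_j\f^j-\Theta^k_{\bar i}\,\fb^i,\qquad \Theta^k_{\bar i}=a\e_{ik}\f^3 .
\]
This is the structure equation of a torsion-free connection with values in $\mathfrak{so}(4)=\mathfrak u(2)\oplus\C$. Thus $L$ is tangent to a Riemannian foliation. Its leaves are complete oriented surfaces of curvature $\kappa$, hence spheres. By Reeb stability they are the fibres of a Riemannian submersion onto a compact oriented four-manifold $B$.

Our frames project to oriented orthonormal frames of $B$, and the Levi-Civita form of $B$ pulls back to $(\vt,\Theta)$. So the induced map from $M$ to the twistor space of $B$ is holomorphic and preserves the horizontal distributions. On each fibre it is a homothety of round spheres, hence it is bijective.

The curvature of $B$ has the component
\[
\Omega^1_{\bar2}=-a\,D\f^3=a^2\f^1\f^2-a\hat b .
\]
On any oriented Riemannian four-manifold, $\Omega^1_{\bar2}$ is the sum of $\frac{\scal}{12}\f^1\f^2$, a primitive $(1,1)$-form given by the trace-free Ricci tensor, and terms given by the self-dual Weyl tensor. The latter vanishes if and only if the $(0,2)$-part of $\Omega^1_{\bar2}$ vanishes in all frames \cite{AHS}. Therefore $B$ is anti-self-dual and $\scal=12a^2=6\kappa$.

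Conversely, given such a $B$, put $a=\sqrt{\scal/12}$ and define $\f^3$ by $\Theta^k_{\bar i}=a\e_{ik}\f^3$. The same formulas give \eqref{S} with $\xi=0$, and Lemma~\ref{split} applies.
\end{proof}

\subsection{The case where $a$ and $\xi$ are both non-zero}

On the open set $U=\{a\ne0,\ \xi\ne0\}$ we choose frames with $\xi=re_1$, $r>0$, and put $E=N^1_1$. The next lemma is local.

\begin{lemma}\label{ode}
On $U$ the only non-zero entry of $b$ is $b^1_2=\gamma a$, with $\gamma$ real, and
\[
N=\diag\bigl(E,\,E+\tfrac12(\gamma+3)s\bigr),\qquad a_{,\bar j}=\tfrac12(\gamma-3)a\,\xi^j,\qquad \kappa=2E+2\rho+4s .
\]
The function $\kappa+2\rho$ is locally constant. For $f=s,\rho,\gamma$ we have $df=f'\,(c+\bar c)/s$, where
\begin{equation}\label{ODE}
s'=Es,\qquad \rho'=\tfrac12(\gamma+1)\rho s,\qquad \gamma'=-2\gamma E-\tfrac12(\gamma+1)(\gamma+3)s .
\end{equation}
\end{lemma}

\begin{proof}
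Put $\gamma=b^1_2/a$ and $u=Da/a=2c+\eta^k\fb^k$, so that $du=K-\tr R$. The component of this equation along $\fb^3\f^j$ is
\[
2c_{j,\bar3}-a\e_{jk}\eta^k=a\e_{jk}(2\xi^k-\eta^k).
\]
Hence $\xi^k_{,3}=\bar a\e_{km}c_m$. Comparison with \eqref{Bx} gives $\eta^1=\frac12(\gamma-3)r$ and $\eta^2=-rb^1_1/2a$.

The component of $D^2\xi=R\xi$ along $\f^3\fb^i$ is now
\[
-\bar a\e_{ij}N^k_j-\bar a\e_{km}(2\xi^ic_m+N^i_m)=R^k_{j\bar i}\,\xi^j .
\]
For $(i,k)=(2,2)$ it gives $N^2_1=0$. For $(1,1)$ it then gives $b^1_1=0$. For $(1,2)$ it gives $N^2_2-E=\frac12(\bar\gamma+3)s$, so $\gamma$ is real.

Since $\xi_{,3\bar3}=-\rho\xi$, the first identity in \eqref{ricci} says that $(b\xi)_{,3}=0$. Differentiating $\langle b\xi,\xi\rangle=0$ along $e_3$, we get $|b\xi|^2=0$. This proves the claim about $b$, and $(b\xi)_{,3}=0$ gives $\Gamma=\gamma\rho\diag(1,-1)$.

We now know $D\xi$ and $Da$. They give the formulas for $ds$ and $d\rho$, as well as
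\begin{equation}\label{conn}
\vt^1_1=\frac{E}{2s}(c-\bar c),\qquad \vt^2_1=\frac{N^2_2}{r}\f^2-\bar a\f^3 .
\end{equation}
Insert $Db^1_2=a(d\gamma+\gamma u+2\gamma\vt^1_1)$ and $Db^1_1=-Db^2_2=-\gamma a\vt^2_1$ into \eqref{Bb}. The three equations give $\gamma_{,\bar3}=0$, $\gamma_{,\bar2}=0$ and $r\gamma_{,1}=-\gamma\tr N-\frac12(\gamma+3)s$. This is the formula for $d\gamma$.

The component of $du=K-\tr R$ along $v$ is $2s-\frac12(\gamma-3)s=\kappa-\tr Q-2\rho$, which is the formula for $\kappa$. Finally, $\omega=(\gamma-1)a\,\e_{kj}\xi^k\f^j$ in \eqref{K}. In the component of $dK=0$ along $v\f^j$ the two terms coming from $\omega$ cancel, and we obtain $\kappa_{,j}=-(\gamma+1)\rho c_j=-2\rho_{,j}$. So the real function $\kappa+2\rho$ is constant along $W$. As $a\neq0$, the brackets of sections of $W$ span $L$ modulo $W$, and the function is locally constant.
\end{proof}

\begin{proposition}\label{both}
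If $M$ is compact, $a\not\equiv0$ and $\xi\not\equiv0$, then $\xi$ has no zeros and $\C\xi$ is tangent to a foliation of abelian type by curves.
\end{proposition}

\begin{proof}
By Lemma~\ref{thin}, applied to $\bar a\otimes\xi$, the set $U$ is dense and connected. So $\kappa+2\rho=2C$ is constant and $E=C-2\rho-2s$. From \eqref{ODE} we get
\[
\bigl(\tfrac12(\gamma-1)\rho s\bigr)'=-(E+2s)\rho'=(2\rho-C)\rho' .
\]
Hence $\frac12(\gamma-1)\rho s=p(\rho)$ for a polynomial $p(t)=t^2-Ct+C_1$. Consequently $f=(\rho,s)\colon M\to\R^2$ satisfies $df=\mathcal X(f)\,(c+\bar c)/s$ on $U$, where
\[
\mathcal X=\bigl(p(\rho)+\rho s\bigr)\partial_\rho-s\bigl(\dot p(\rho)+2s\bigr)\partial_s .
\]
Thus $f(U)$ lies in a single orbit $O$ of $\mathcal X$. By continuity, $f$ maps all integral curves of $\Rea\xi$ to integral curves of $\mathcal X$, so the compact set $f(M)$ is invariant. The axis $s=0$ is invariant. If $a$ vanishes somewhere, then $\rho$ has a minimum there, so $p(0)=0$ and the axis $\rho=0$ is invariant too. It follows that $O$ is the intersection of $f(M)$ with the open positive quadrant.

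Suppose that $O$ is not a point. Being a bounded orbit which is closed in the open quadrant, it is a circle or a properly embedded line. So it cuts off a bounded region of the quadrant. The boundary of this region lies in the union of $O$ and the invariant axes, so the region is invariant. This is impossible, because $\mathcal X$ has divergence $-3s<0$.

Therefore $\rho$ and $s$ are positive constants, $\gamma=-1$ and $E=0$. By \eqref{t21} and \eqref{conn}, $\theta^2_1=0$. So the line spanned by $e_1$ is parallel. Its invariants $a$ and $\xi$ are given by $T^1_{23}$, $T^1_{21}$ and $T^1_{31}$, which all vanish. Now apply Lemma~\ref{abelian}.
\end{proof}

\subsection{The case $a\equiv0$}

We first consider three mutually orthogonal $\nabla$-parallel line fields $L_k=\C e_k$ whose invariants $a$ all vanish. In the next two lemmas the indices are taken modulo $3$, there is no summation, and $D$ is the diagonal part of the Chern connection. Put $v_k=\f^k\fb^k$. The first equation in \eqref{S}, applied to each line, is
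\begin{equation}\label{three}
D\f^k=u_k(v_{k+1}-v_{k+2}),
\end{equation}
where $u_k$ is a section of $L_k$. Put $\mu_k=\bar u_k\f^k+u_k\fb^k$.

\begin{lemma}\label{threelines}
There are real functions $h_k$ such that
\[
Du_k=u_k(\mu_{k+1}-\mu_{k+2})+h_k\f^k,\qquad dh_k=h_k(\mu_{k+1}-\mu_{k+2})+O(|u_k|).
\]
If $u_k\not\equiv0$, then $u_k$ and $h_k$ have no common zero.
\end{lemma}

\begin{proof}
We have $dv_k=\mu_k(v_{k+1}-v_{k+2})$. Differentiating \eqref{three} for $k=3$ gives
\[
K_3\f^3=Du_3\,(v_1-v_2)+u_3\bigl(\mu_1(v_2-v_3)-\mu_2(v_3-v_1)\bigr),
\]
with $K_3$ the curvature of $L_3$. Modulo $\f^3$ this is the formula for $Du_3$, and $h_3$ is real because $K_3$ is imaginary. Differentiating once more gives $(dh_3-h_3(\mu_1-\mu_2))\f^3=O(|u_3|)$. Multiplication by $\f^3$ is injective on real $1$-forms, so the second formula follows. The last claim follows from Gronwall's inequality.
\end{proof}

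\begin{lemma}\label{rectangle}
If $M$ is compact, then one of $u_1,u_2,u_3$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{threelines}, each $Z_k=\{u_k=0\}$ is empty or a compact smooth complex surface tangent to $L_{k+1}\oplus L_{k+2}$. At a maximum of $|u_1|$ we have $u_2=u_3=0$. Let $X$ be the component of $Z_2$ through such a point. Then $X^\circ=X\cap\{u_1u_3\neq0\}$ is not empty.

On $X^\circ$ choose frames with $u_1,u_3>0$ and put $E_k=e_k+\bar e_k$ for $k=1,3$. The connection form of $L_k$ is $h_k(\f^k-\fb^k)/2u_k$, which vanishes on $E_1$ and $E_3$. By \eqref{three} and Lemma~\ref{threelines},
\begin{gather*}
[E_1,E_3]=0,\qquad E_ku_k=h_k,\qquad E_1u_3=2u_1u_3=-E_3u_1,\\
E_1\log|h_2|=-2u_1,\qquad E_3\log|h_2|=2u_3 .
\end{gather*}
Since $\log|h_2|$ is bounded on $X$, the integral of $u_k$ along any orbit of $E_k$ is uniformly bounded. Hence $u_3$ changes by a bounded factor along $E_1$, and $u_1$ by a bounded factor along $E_3$.

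Every orbit of $E_k$ reaches $Z_k$ in finite time in both directions. Otherwise $u_k$ would be integrable and Lipschitz on a half-line, so it would tend to $0$. But $|E_ku_k|=|h_k|$ is bounded below near $Z_k$, a contradiction.

Therefore the two commuting flows define a map from a rectangle $(x^-,x^+)\times(y^-,y^+)$ to $X^\circ$, with $\partial_x=E_1$ and $\partial_y=E_3$. It extends continuously to the closed rectangle, sending the sides $x=x^\pm$ to $Z_1$ and the sides $y=y^\pm$ to $Z_3$. Moreover $h_1(x^-,y)>0>h_1(x^+,y)$.

Each side $y=y^\pm$ lies in a compact curve, a component of $Z_2\cap Z_3$, tangent to $L_1$. On this curve $Du_1=h_1\f^1$. So $u_1e_1$ is a holomorphic vector field, with eigenvalue $h_1$ at each of its zeros. The two ends of the side are distinct zeros. Hence the curve is $\mathbb P^1$ and the two eigenvalues are opposite:
\[
h_1(x^+,y^\pm)=-h_1(x^-,y^\pm).
\]
On the sides $x=x^\pm$ we have $\partial_yh_1=-2u_3h_1$. It follows that
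\[
\int_{y^-}^{y^+}u_3(x^+,y)\,dy=\int_{y^-}^{y^+}u_3(x^-,y)\,dy .
\]
This contradicts $\partial_xu_3=2u_1u_3>0$.
\end{proof}

We return to a single parallel splitting $W\oplus L$. When $a\equiv0$, equations \eqref{Bx} and \eqref{ricci} give $[b,b^*]\xi=0$. A trace-free Hermitian $2\times2$ matrix with a kernel is zero, so
\begin{equation}\label{normal}
b\ \text{ is normal wherever }\ \xi\ne0 .
\end{equation}

\begin{proposition}\label{azero}
If $M$ is compact and $a\equiv0$, then $M$ carries a foliation of abelian type.
\end{proposition}

\begin{proof}
Put $y=b\xi$. If $y\equiv0$, then $b$ vanishes wherever $\xi\ne0$, by \eqref{normal}. Hence $\xi\equiv0$ or $b\equiv0$, and Lemma~\ref{abelian} applies.

Assume that $y\not\equiv0$, and put $\Delta=\xi^1y^2-\xi^2y^1$. By \eqref{Bx}, \eqref{Bb} and \eqref{ricci},
\[
y_{,\bar i}=-y^i\xi,\qquad y_{,\bar3}=-by,\qquad \Delta_{,\bar i}=\Delta_{,\bar3}=0 .
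\]
So Lemma~\ref{thin} applies to $y$, and to $\Delta$ unless $\Delta\equiv0$.

Where $y\ne0$ we choose frames with $b=\diag(z,-z)$, $z\ne0$. Then $Db^2_1=2z\vt^2_1$ and $Db^1_2=-2z\vt^1_2$. As $b_{,\bar3}=0$, the forms $\vt^2_1$ and $\theta^2_1$ vanish on $e_3$ and $\bar e_3$. Write $z_{,\bar i}=z(\nu^i-\xi^i)$. Using \eqref{t21}, the second identities in \eqref{ricci} and \eqref{Bb} become
\begin{equation}\label{nu}
\begin{aligned}
\nu^i\xi^1&=2\theta^1_2(\bar e_i)\,\xi^2,&\qquad \nu^i\xi^2&=2\theta^2_1(\bar e_i)\,\xi^1,\\
\nu^1&=2\theta^1_2(\bar e_2),& \nu^2&=2\theta^2_1(\bar e_1).
\end{aligned}
\end{equation}

Suppose first that $\Delta\not\equiv0$. Where $\Delta\ne0$ we have $\xi^1\xi^2\ne0$, and \eqref{nu} gives $\nu=t\xi$ for a function $t$. The $(0,2)$-part of $D^2z=Kz$ is
\[
\bar\partial\bigl((t-1)\bar c\bigr)=\fb^3\,y^i\fb^i=-\bar\partial\bar c .
\]
Thus $\bar\partial(t\bar c)=0$, and so $t\,\bar c\,\bar\partial\bar c=0$. Since $\bar c\,\bar\partial\bar c=\pm\Delta\,\fb^1\fb^2\fb^3$, we get $t=0$, and then $\theta^2_1=0$ by \eqref{nu}. So the eigenlines of $b$ are parallel, and by Lemma~\ref{thin} they extend to $M$ or to a double cover. Together with $L$ they satisfy \eqref{three}, with $u_1=-\xi^1$, $u_2=\xi^2$ and $u_3=z$. This contradicts Lemma~\ref{rectangle}.

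Hence $\Delta\equiv0$, and we may take $\xi=re_1$. By \eqref{t21},
\begin{equation}\label{tQ}
\theta^2_1=(Q^2_1\f^1+Q^2_2\f^2)/r .
\end{equation}
Now \eqref{nu} gives $\nu=0$ and $\theta^1_2(\bar e_2)=0$, that is, $Q^2_2=0$. So the last divergence in Lemma~\ref{div} equals $2|Q^2_1|^2$ on a dense set. Integrating, we get $\theta^2_1=0$. The lines $\C e_1$ and $\C e_2$ therefore extend to parallel line fields on $M$. They satisfy \eqref{three} with $u_2=0$, so the invariants $a$ and $b$ of $\C e_2$ vanish. Lemma~\ref{abelian} applies again.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main1}
Let $M$ be a compact balanced Hermitian threefold. The holonomy group of the Bismut connection acts reducibly on $T^{1,0}M$ if and only if one of the following holds:
\begin{itemize}
\item[(1)] $M$ carries a foliation of abelian type, by curves or by surfaces;
\item[(2)] $M$ is the twistor space of a compact anti-self-dual four-manifold of constant positive scalar curvature, with the submersion metric whose fibres have Gauss curvature $\scal/6$.
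\end{itemize}
\end{theorem}

\begin{proof}
Reducibility gives a parallel splitting $W\oplus L$, to which one of Propositions \ref{twistor}, \ref{both} and \ref{azero} applies. The converse follows from Lemma~\ref{abelian} and Proposition~\ref{twistor}.
\end{proof}

\begin{remark}\label{cover}
Suppose only that $\Hol^0(\nabla)$ is reducible and does not consist of scalars. Then it has a one-dimensional isotypic component. The full holonomy group permutes these components, so the theorem applies to a finite cover of $M$.
\end{remark}

\section{Holonomy contained in $SU(3)$}

A proper connected subgroup of $SU(3)$ is reducible or conjugate to $SO(3)$. We treat the two possibilities in turn.

\subsection{Reducible subgroups}

We say that $M$ is \emph{of Goldstein--Prokushkin type} \cite{GP} if it is locally a product $B\times\C$ with unitary coframe $\f^1,\ \f^2,\ \f^3=dw+\beta$. Here $\f^1,\f^2$ is a unitary coframe of a Ricci-flat K\"ahler surface $B$, and $\beta$ is a complex $1$-form on $B$ such that $d\beta$ is primitive of type $(1,1)$.

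\begin{lemma}\label{localCY}
If $\Hol^0(\nabla)\subseteq SU(3)$, then $a=0$ and $b\xi=0$ for every local parallel splitting.
\end{lemma}

\begin{proof}
The hypothesis means that $K+\tr R=0$. The components along $v$ and $\fb^3\f^j$ are
\begin{equation}\label{CY}
\kappa+\tr Q+2\rho=0,\qquad 2c_ib^i_j+\e_{jk}a_{,\bar k}=0 .
\end{equation}
On $\{a\neq0,\ \xi\ne0\}$, the second equation and Lemma~\ref{ode} give $\gamma=-1$. Then $E=0$ by \eqref{ODE}, and the first equation reads $4\rho+4s=0$, which is absurd. On an open set where $a\ne0$ and $\xi=0$ we have $Q=0$ and $\kappa=2\rho$, as in Proposition~\ref{twistor}, which again contradicts \eqref{CY}. So $a=0$. Then $b^*\xi=0$ by \eqref{CY}, and $b\xi=0$ by \eqref{normal}.
\end{proof}

\begin{proposition}\label{GP}
Let $M$ be compact with $\Hol^0(\nabla)\subseteq SU(3)$. If $M$ has a parallel line field, then it has one with $a=\xi=0$, $\Gamma=0$ and $K=0$. In particular $M$ is of Goldstein--Prokushkin type.
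\end{proposition}

\begin{proof}
By Lemma~\ref{localCY} and \eqref{normal}, $a\equiv0$, and $b\equiv0$ or $\xi\equiv0$.

Suppose that $b\equiv0$ and $\xi\not\equiv0$. Then $K=\kappa v$ and $dv=0$, so $\kappa$ is constant along $W$. By \eqref{CY}, $\kappa=-\tr Q=-\dv\xi$. Hence $\int\kappa^2=\int\xi(\kappa)=0$, and $\tr Q=0$. Adding the last two identities of Lemma~\ref{div} and integrating gives $\int\det Q=0$, so $Q=0$. It follows that $s$ is constant and, by \eqref{tQ}, that $\C\xi$ is parallel. Its invariants $a$ and $\xi$ vanish, as at the end of Proposition~\ref{both}.

So we may assume that $a=\xi=0$. Then $Q=0$, and $\kappa=0$ by \eqref{CY}. The component along $v$ of the Ricci identity for $b$ gives $\Gamma_{,\bar3}=0$. As $\Gamma$ is Hermitian, $\Gamma_{,3}=0$ too. Thus $b$ is an affine function along each geodesic tangent to $L$. It is bounded, so $\Gamma=0$, and $K=0$ by \eqref{K}.

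In a local frame with $\alpha=0$, equations \eqref{S} read $d\f^3=\hat b$ and $d\f^k=-\vt^k_j\f^j$. The local leaf space is therefore K\"ahler, and it is Ricci-flat because $\tr R=0$. The form $\hat b$ is closed and horizontal, so it descends to the leaf space.
\end{proof}

\subsection{The group $SO(3)$}

\begin{proposition}\label{SO3}
If $M$ is compact and $\Hol^0(\nabla)=SO(3)$, then the universal cover of $M$ is $SL(2,\C)$ with a multiple of its standard left-invariant Hermitian metric.
\end{proposition}

\begin{proof}
In this proof all indices run from $1$ to $3$, and semicolons denote derivatives with respect to $\nabla$. On the universal cover we use frames of the holonomy bundle. Then $\theta$ is real and skew-symmetric, and its curvature is $\Omega^k_j=\e_{kjp}\Omega^p$ with $\Omega^p$ real. Write $T^k_{ij}=\e_{ijl}S_{lk}$ and $\psi^l=\frac12\e_{lij}\f^i\f^j$. The balanced condition says that $S$ is symmetric (cf. \cite{ZZ}), and then $T$ satisfies the Jacobi identity. By \eqref{str}, the first Bianchi identity is
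\[
\Omega^k_j\f^j=d^\nabla\bigl(-S_{lk}\psi^l+\ov{T^j_{ik}}\,\fb^i\f^j\bigr).
\]

In its parts of types $(1,2)$ and $(3,0)$ the terms quadratic in $S$ cancel. The first of these parts gives $(\Omega^k_j)^{2,0}=(S_{nk;j}-\delta_{nj}S_{lk;l})\psi^n$, and the second then gives $S_{lk;l}=0$. So $S_{nk;j}$ is symmetric in $n,k$ and skew-symmetric in $k,j$, and therefore zero. Hence
\[
\Omega^p=\Omega^p_{mn}\f^m\fb^n,\qquad \Omega^p_{mn}=-\ov{\Omega^p_{nm}},
\]
and the functions $\tr S$ and $\tr S^2$ are antiholomorphic. Their absolute values descend to $M$, because the normalizer of $SO(3)$ in $U(3)$ is $SO(3)\cdot U(1)$. By the maximum principle they are constant.

Put $X_{lkn}=S_{lk;\bar n}$, $Y_{ql}=\e_{mjl}X_{qjm}$, $r_n=\Omega^p_{pn}$ and $G=\bar SS$. The part of type $(2,1)$ is
\begin{equation}\label{E}
\Omega^l_{kn}-\delta_{lk}r_n=X_{lkn}+\e_{nkq}(\bar Y_{ql}-G_{ql})+\e_{klq}G_{qn}-\e_{nlq}G_{qk}.
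\end{equation}
The sum of the terms after $X_{lkn}$ is skew-symmetric in $k,n$, and so is $\Rea\Omega^l_{kn}$. Hence $\Rea(X_{lkn}+\delta_{lk}r_n)$ is symmetric in $l,k$ and skew-symmetric in $k,n$, so it vanishes. Since $X_{lln}=0$, both $r$ and $X$ are purely imaginary.

Define a real vector $w$ by $\e_{mnq}G_{mn}=2iw_q$, and put $x_n=X_{nqq}$. The traces of \eqref{E} over $l,k$ and over $l,n$ are $-2r=-x+4iw$ and $0=2x-4iw$. Thus $r=-iw$.

Let $X_n$ be the matrix $(X_{lkn})$, and write $A\cdot A'=\tr AA'$. As $\tr S^2$ is constant, $S\cdot X_n=0$. As $X_n$ is imaginary, also $\bar S\cdot X_n=0$. We differentiate the last equation along $e_m$ and use the Ricci identity
\[
X_{n;m}=[\Omega(e_m,\bar e_n),S]-T^n_{mi}X_i .
\]
The result is
\begin{equation}\label{gram}
\bar X_m\cdot X_n+4i\,\Omega^p_{mn}w_p=0 .
\end{equation}

Suppose that $w\ne0$ at a point. Write $w_nX_n=iA$, where $A$ is real, symmetric and trace-free, and put $t=A(w,w)/|w|^2$. Then $|A|^2\ge\frac32t^2$. Contracting \eqref{E} three times with $w$ gives $\Omega^l_{kn}w_lw_kw_n=it|w|^2-i|w|^4$. So \eqref{gram} yields
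\[
\tfrac32t^2\le|A|^2=4t|w|^2-4|w|^4 .
\]
No real $t$ satisfies this inequality. Hence $w\equiv0$, and $X\equiv0$ by \eqref{gram}.

Thus $S$ is parallel, so $S=\lambda\,\mathrm{Id}$ with $\lambda$ constant. Here $\lambda\ne0$, since otherwise $\Omega=0$ by \eqref{E}. We finish as in \cite{ZZ}. By \eqref{theta}, $\theta_c$ is real and skew-symmetric, so $T$ is parallel for the Chern connection. By the Bianchi identity, the Chern curvature $(\Omega_c)^k_j(e_m,\bar e_n)$ is symmetric in $j,m$. It is skew-symmetric in $k,j$, so it vanishes. A Chern-parallel coframe then satisfies $d\f^k=\lambda\psi^k$. These are the Maurer--Cartan equations of $SL(2,\C)$ in a unitary basis for the standard metric, and the metric is complete.
\end{proof}

\subsection{The list of holonomy groups}

\begin{theorem}\label{main2}
Let $M$ be a compact balanced Hermitian threefold with $\Hol^0(\nabla)\subseteq SU(3)$. Then, up to conjugation, $\Hol^0(\nabla)$ is one of
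\[
\{1\}\subset U(1)\subset SU(2),\qquad SO(3),\qquad SU(3).
\]
Moreover:
\begin{itemize}
\item[(1)] it is trivial if and only if $M$ is K\"ahler and flat;
\item[(2)] it is $U(1)$ if and only if $M$ is locally isomorphic to the product of the five-dimensional Heisenberg group and $\R$, with an invariant unitary coframe satisfying
\[
d\f^1=d\f^2=0,\qquad d\f^3=z(\f^1\fb^1-\f^2\fb^2),\qquad z\in\C\setminus\{0\};
\]
\item[(3)] it is contained in $SU(2)$ if and only if $M$ is of Goldstein--Prokushkin type;
\item[(4)] it is $SO(3)$ if and only if the universal cover of $M$ is $SL(2,\C)$ with a multiple of its standard metric.
\end{itemize}
\end{theorem}

\begin{proof}
If $\Hol^0(\nabla)$ is trivial, then every line extends to a local parallel line field. By Lemma~\ref{localCY}, $T^3_{12}=0$ in every unitary frame. As $S$ is symmetric, $T=0$. This proves (1), which is also contained in \cite{WYZ}.

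If $\Hol^0(\nabla)$ is reducible and not trivial, then Remark~\ref{cover} and Proposition~\ref{GP} show that $M$ is of Goldstein--Prokushkin type. Conversely, in that case $\theta^3_3=\alpha=0$ and $\tr\theta=\tr\vt$ is closed, so $\Hol^0(\nabla)\subseteq SU(2)$. This proves (3) and gives the list of groups.

Let $\Hol^0(\nabla)=U(1)$. On a finite cover there are three parallel line fields, with $L_3$ as in Proposition~\ref{GP}. By Lemma~\ref{localCY} they satisfy \eqref{three}, with $u_1=u_2=0$ and $h_3=\Gamma^1_1=0$. By Lemma~\ref{threelines}, $Du_3=0$. Also $u_3\ne0$, since otherwise $M$ would be a Ricci-flat local product of curves, hence flat. The lines $L_1$ and $L_2$ have $b\equiv0$ and $\xi\not\equiv0$, so the first part of the proof of Proposition~\ref{GP} shows that $D$ is flat on them. A local $D$-parallel coframe satisfies the equations in (2).

The direct implication in (4) is Proposition~\ref{SO3}. The holonomy groups of the two homogeneous models are $U(1)$ and $SO(3)$ by \cite{AV,OUV}.
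\end{proof}

\begin{corollary}
If $M$ is a compact balanced threefold with $\Hol^0(\nabla)\subseteq SU(3)$ and $\chi(M)\neq0$, then $\Hol^0(\nabla)=SU(3)$.
\end{corollary}

\begin{proof}
All matrices in $\mathfrak{su}(2)\subset\mathfrak{su}(3)$ and in $\mathfrak{so}(3)$ have determinant zero. So in the other cases the third Chern form of $\nabla$ vanishes.
\end{proof}

\section{Examples}

\begin{example}
All five groups in Theorem~\ref{main2} occur. Take a flat torus, a compact quotient of the nilpotent group in (2), the product of a K3 surface and an elliptic curve, a compact quotient of $SL(2,\C)$, and a quintic with its Ricci-flat K\"ahler metric.
\end{example}

\begin{example}
Let $\Sigma$ be a compact Riemann surface with a conformal metric, and let $G$ be a compact group of holomorphic isometries of $\Sigma$. Let $P$ be a principal $G$-bundle with an anti-self-dual connection over a compact K\"ahler surface. The submersion metric on $P\times_G\Sigma$ satisfies \eqref{S} with $a=\xi=0$. So it is balanced, and the fibres form a foliation of abelian type. This includes the torus bundles of \cite{GP} with anti-self-dual curvature, and the projectivizations of stable bundles of rank two.
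\end{example}

\begin{example}
By the solution of the Yamabe problem \cite{Sch}, every compact anti-self-dual conformal four-manifold of positive type has a metric of constant positive scalar curvature. Its twistor space therefore has a balanced metric with reducible Bismut holonomy. This applies to the connected sums of any number of copies of $\ov{\mathbb{CP}}{}^2$ with the conformal structures of \cite{L}. The tensor $b$ is given by the trace-free Ricci tensor, so the Einstein metrics of \cite{AFS} are the case $b=0$.
\end{example}

\begin{example}
The group $SO(3)\cdot U(1)$ occurs for non-K\"ahler balanced metrics. View the quadric threefold as the Lagrangian Grassmannian of $\C^4$. Its tangent bundle is $S^2\mathcal S^*$, where $\mathcal S$ is the tautological bundle. Give $\mathcal S$ the metric induced by the Hermitian form $\left(\begin{smallmatrix}I&t\e\\-t\e&I\end{smallmatrix}\right)$ on $\C^4$, with $t$ real and small.

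In the usual chart of symmetric $2\times2$ matrices, the Chern connection form of $\mathcal S$ is $X\mapsto mX$ for a matrix function $m$ with $m(0)=t\e$. The Chern torsion of the induced metric on $S^2\mathcal S^*$ is
\[
T(X,Y)=XqY-YqX=(Xq)Y+Y(Xq)^{t},\qquad q=m-m^{t}.
\]
So $T(X,\cdot)$ is induced by the trace-free endomorphism $Xq$ of $\mathcal S^*$. Hence the metric is balanced and, by \eqref{theta}, the Bismut holonomy lies in $U(2)/\{\pm1\}=SO(3)\cdot U(1)$. For $t=0$ the metric is the symmetric one, whose curvature spans $\mathfrak u(2)$. For small $t\ne0$ the holonomy is therefore still the whole group, and $T\ne0$.
\end{example}

\begin{thebibliography}{WYZ}

\bibitem[AFS]{AFS} B. Alexandrov, Th. Friedrich, N. Schoemann, Almost Hermitian 6-manifolds revisited, \emph{J. Geom. Phys.} 53 (2005).

\bibitem[AV]{AV} A. Andrada, R. Villacampa, Abelian balanced Hermitian structures on unimodular Lie algebras, arXiv:1412.7092.

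\bibitem[AHS]{AHS} M. Atiyah, N. Hitchin, I. Singer, Self-duality in four-dimensional Riemannian geometry, \emph{Proc. Roy. Soc. London A} 362 (1978).

\bibitem[BM]{BM} F. Belgun, A. Moroianu, Nearly K\"ahler 6-manifolds with reduced holonomy, \emph{Ann. Global Anal. Geom.} 19 (2001).

\bibitem[Bi]{Bis} J.-M. Bismut, A local index theorem for non-K\"ahler manifolds, \emph{Math. Ann.} 284 (1989).

\bibitem[CMS]{CMS} R. Cleyton, A. Moroianu, U. Semmelmann, Metric connections with parallel skew-symmetric torsion, \emph{Adv. Math.} 378 (2021).

\bibitem[FPS]{FPS} A. Fino, M. Parton, S. Salamon, Families of strong KT structures in six dimensions, \emph{Comment. Math. Helv.} 79 (2004).

\bibitem[GP]{GP} E. Goldstein, S. Prokushkin, Geometric model for complex non-K\"ahler manifolds with $SU(3)$ structure, \emph{Comm. Math. Phys.} 251 (2004).

\bibitem[L]{L} C. LeBrun, Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$, \emph{J. Differential Geom.} 34 (1991).

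\bibitem[M]{M} M. L. Michelsohn, On the existence of special metrics in complex geometry, \emph{Acta Math.} 149 (1982).

\bibitem[N]{Ni} L. Ni, Hermitian connections and holonomy with parallel torsions, arXiv:2611.28243.

\bibitem[OUV]{OUV} A. Otal, L. Ugarte, R. Villacampa, Invariant solutions to the Strominger system and the heterotic equations of motion, arXiv:1604.02851.

\bibitem[Sc]{Sch} R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, \emph{J. Differential Geom.} 20 (1984).

\bibitem[Ste]{St} L. Stecker, Reducible holonomy in closed torsion geometries, arXiv:2602.01458.

\bibitem[Str]{Str} A. Strominger, Superstrings with torsion, \emph{Nuclear Phys. B} 274 (1986).

\bibitem[UV]{UV} L. Ugarte, R. Villacampa, Balanced Hermitian geometry on 6-dimensional nilmanifolds, arXiv:1104.5524.

\bibitem[WYZ]{WYZ} Q. Wang, B. Yang, F. Zheng, On Bismut flat manifolds, \emph{Trans. Amer. Math. Soc.} 373 (2020).

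\bibitem[ZZ]{ZZ} Q. Zhao, F. Zheng, On balanced Hermitian threefolds with parallel Bismut torsion, arXiv:2506.15141.

\end{thebibliography}

\end{document}
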